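\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defn}[theo]{Definition}

\begin{document}

\title[$J$-holomorphic discs in compact hypersurfaces]{$J$-holomorphic discs in compact hypersurfaces: a necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the real analytic symplectic manifolds in which every compact real analytic hypersurface is of finite type, for every tame real analytic almost complex structure. In dimension $4$ they are exactly those containing no compact weakly concave domain and no symplectic sphere of square zero. In higher dimension there are none. The main step is the construction, inside any weakly concave domain of dimension $4$, of a closed real analytic hypersurface foliated by symplectic surfaces.
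\end{abstract}

\maketitle

\section{Introduction and main results}

Consider a real analytic symplectic manifold $(V,\omega)$ without boundary, a real analytic almost complex structure $J$ tamed by $\omega$, and a compact real analytic hypersurface $M\subset V$ without boundary. We use the regular type of Barraud and Mazzilli \cite{BM}.

\begin{defn}
$M$ is of \emph{finite type} if there is $k$ such that, for every point $p\in M$, every local defining function $\rho$ and every regular $J$-holomorphic disc $u$ centred at $p$, the function $\rho\circ u$ vanishes to order at most $k$ at $0$.
\end{defn}

Such a hypersurface contains no nonconstant germ of $J$-holomorphic disc. In $\C^n$ with its standard structure every $M$ is of finite type, by the theorem of Diederich and Fornaess \cite{DF}. Mazzilli \cite{M} proved that if $\dim V=4$ and $\omega$ is exact, then $M$ is either of finite type or Levi-flat, that is, foliated by $J$-curves. He excluded the second case when $\pi_1(M)$ is finite or $\pi_2(M)\neq0$ and, by an argument of Glutsyuk, when $V$ is the standard $\R^4$. The later papers \cite{AM,BoM,N} study the local existence of discs in higher dimension. Here we give a necessary and sufficient condition on $V$, with no hypothesis on $M$ and without exactness.

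\begin{defn}
$(V,\omega)$ has \emph{property (DF)} if every compact real analytic hypersurface is of finite type for every tame real analytic $J$.

If $\dim V=4$, a \emph{concave domain} is a nonempty compact smooth submanifold $P\subset V$ of codimension $0$ whose boundary, possibly empty, carries a contact structure $\xi$ which is negative for the boundary orientation and on which $\omega$ is nondegenerate.
\end{defn}

In other words, the complement of $P$ is weakly convex along $\partial P$. The definition involves neither $J$ nor the analytic structure.

\begin{theo}\label{main}
For a real analytic symplectic $4$-manifold $(V,\omega)$ the following are equivalent:
\begin{enumerate}
\item $V$ has property (DF);
\item no compact real analytic hypersurface is Levi-flat for a compatible real analytic almost complex structure on $V$;
\item $V$ contains no concave domain and no embedded symplectic sphere of self-intersection $0$.
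\end{enumerate}
In particular, an exact $V$ has property (DF) if and only if it contains no concave domain.
\end{theo}

The implication $(3)\Rightarrow(1)$ combines the analysis of \cite{M} with a theorem of Eliashberg and Thurston \cite{ET}, which thickens a Levi-flat hypersurface into a concave domain. Our main contribution is the converse.

\begin{theo}\label{exist}
The interior of every concave domain contains a compact real analytic hypersurface which is Levi-flat for some compatible real analytic almost complex structure on $V$.
\end{theo}

Levi-flat hypersurfaces in certain exact manifolds were already available: a foliation without invariant transverse measure admits an exact form positive on its leaves \cite{S}, and thickens to a Liouville domain (see \cite{Z,Ma}). There the foliation is given and the symplectic manifold is built around it. In Theorem \ref{exist} the symplectic manifold is prescribed, and $\xi$ need not be close to any foliation.

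The remaining dimensions are settled by an example.

\begin{theo}\label{high}
No real analytic symplectic manifold of dimension $2n\ge6$ has property (DF). More precisely, any round sphere in an analytic Darboux chart contains $J$-holomorphic discs for some compatible real analytic $J$.
\end{theo}

The criterion can be decided in concrete cases.

\begin{cor}\label{div}
Let $\hat V$ be a closed connected real analytic symplectic $4$-manifold and $C\subset\hat V$ a closed connected embedded symplectic surface with $C\cdot C>0$. Then $\hat V\setminus C$ has property (DF) if and only if $c_1(\hat V)\cdot C>0$.
\end{cor}

\begin{proof}
If $c_1\cdot C\le0$, adjunction gives $0<C\cdot C\le2g(C)-2$. By fact (A) below, the boundary of a thin tube around $C$ carries a transversely projective foliation whose leaves are $C^1$-close to $C$, hence symplectic. Lemma \ref{analytic} concludes. (Such flat circle bundles are classical Levi-flat hypersurfaces \cite{DO}.)

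Suppose $c_1\cdot C>0$. We argue in the manner of McDuff \cite{McD}. A closed symplectic $4$-manifold containing a connected symplectic surface with $C\cdot C>0$ and $c_1\cdot C>0$ is a blow-up of a rational or ruled manifold \cite{MS}, so it has $b^+=1$. Hence no symplectic sphere of square $0$ is disjoint from $C$. If a concave domain $P$ were disjoint from $C$, the component of $\hat V\setminus\mathring P$ containing $C$ would be a weak filling of its nonempty boundary. Such a filling embeds in a closed symplectic manifold \cite{E,Et}, which can be chosen with $b^+>1$ \cite{OS}, a contradiction. Now apply Theorem \ref{main}.
\end{proof}

A line in the projective plane gives back, after scaling, the theorem of \cite{M} on $\R^4$. A smooth surface of degree $d$ in $\C^3$, whose projective closure is smooth and transverse to the plane at infinity, has property (DF) for the Fubini--Study form exactly when $d\le3$. For cotangent bundles, the example put forward in \cite{M}, the answer is as follows.

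\begin{cor}\label{cot}
Let $S$ be a closed connected real analytic surface. Then $T^*S$ fails to have property (DF) if and only if $S$ is orientable of genus at least $2$.
\end{cor}

\begin{proof}
In that case the unit cotangent bundle of a hyperbolic metric is a quotient of $PSL_2(\R)$, and the kernel of $\omega$ on it is spanned by a left-invariant vector field. A two-dimensional subalgebra not containing this field defines a transversely projective foliation with symplectic leaves. Lemma \ref{analytic} applies.

Every other $S$ is a Lagrangian surface disjoint from a curve $C$ with $C\cdot C>0$ and $c_1\cdot C>0$. For the sphere, take the antidiagonal and the diagonal of $\C P^1\times\C P^1$. For the torus, take the Clifford torus and a coordinate line in $\C P^2$. For nonorientable $S$, take the real locus of a blow-up of $\C P^2$ at real points and a smooth real conic without real points. By Weinstein's neighbourhood theorem and fibrewise dilation, condition (3) of Theorem \ref{main} passes from the complement of $C$ to $T^*S$.
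\end{proof}

The construction also shows that no hypothesis on the smooth topology of $V$ can replace condition (3).

\begin{cor}\label{exotic}
There is a real analytic symplectic form on $\R^4$ without property (DF).
\end{cor}

The proof of Theorem \ref{exist} has three steps. We cover $P$ by thin balls fibred by symplectic discs (Section 2). With these we build a symplectic branched surface with no free boundary (Section 3). We then foliate the boundary of a neighbourhood of it (Section 4).

Our results concern all tame structures at once, and the structures we produce need not be integrable. We do not know when Theorem \ref{exist} holds with an integrable structure.

\bigskip
\centerline{Background and preliminaries}
\bigskip

We use two classical facts.

(A) An oriented circle bundle of Euler number $e$ over a closed oriented surface of genus $g$, with $|e|\le2g-2$, has a flat connection with holonomy in $PSL_2(\R)$ \cite{W,Go}.

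(B) An oriented $C^2$ foliation by surfaces of a closed connected oriented $3$-manifold, other than the product foliation of $S^2\times S^1$, can be $C^0$-approximated by positive and by negative contact structures \cite{ET}.

Symplectic planes are oriented by $\omega$. In dimension $4$, two symplectic planes form a \emph{positive pair} if they are transverse with intersection sign $+1$. Three pairwise transverse planes form a \emph{tame triple} if they are complex for one tame linear complex structure. Both conditions are open. For the second, note that the pairwise transverse triples form a single open orbit of $GL_4(\R)$.

\begin{lem}\label{pair}
The tame linear complex structures preserving both planes of a positive pair $(E_1,E_2)$ form a nonempty connected open subset of the space of pairs of complex structures on $E_1$ and $E_2$.
\end{lem}

\begin{proof}
Write $E_2$ as the graph of $A:E_1^\omega\to E_1$. Positivity means $\det A>-1$. Choose positively oriented complex structures on $E_1$ and on $E_2\simeq E_1^\omega$, that is, a point in a product of two hyperbolic planes. The complex lines other than $E_1$ are the graphs of $A+A_1$ with $A_1$ complex linear. Tameness says that $\det(A+A_1)>-1$ for all $A_1$, so that the antilinear part of $A$ has norm less than $1$. In terms of the Hilbert--Schmidt norm this reads $\|A\|^2<4+2\det A$. The left side is geodesically convex, with infimum $2|\det A|<4+2\det A$.
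\end{proof}

Call a foliation of a closed $3$-dimensional submanifold of $V$ \emph{admissible} if its leaves are symplectic surfaces and it is defined by smooth local submersions to $\R$ with real analytic transition maps.

\begin{lem}\label{analytic}
Let $N\subset V$ carry an admissible foliation. After a small perturbation of the foliation, and of $N$ if it is not already analytic, both are real analytic and the leaves are $J$-holomorphic for a compatible real analytic $J$ on $V$.
\end{lem}

\begin{proof}
Approximate $N$ by an analytic submanifold \cite{Gr}. Let $\theta_i:U_i\to\R$ be the submersions. Following Haefliger \cite{H}, glue small neighbourhoods of their graphs in $U_i\times\R$ by the transition maps. This gives an analytic manifold with an analytic foliation, and a smooth transverse map from $N$ which induces our foliation. An analytic approximation of this map \cite{Gr} induces an analytic foliation $\mathcal F$, still with symplectic leaves.

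Choose an analytic metric on $TV|_N$ making $T\mathcal F$ and $(T\mathcal F)^\omega$ orthogonal. By Cartan's theorems \cite{C} it extends to an analytic symmetric tensor $h$ on $V$, and the ideal of $N$ has finitely many global generators $f_i$. A smooth positive definite extension has the form $h+\sum f_ih_i$. Approximating the $h_i$ in the strong topology gives an analytic one. The polar decomposition of $\omega$ for this metric yields $J$.
\end{proof}

\section{Covering a concave domain by lenses}

In Sections 2 and 3 all objects are smooth, $P$ is a concave domain, and $J$ is a compatible structure preserving $\xi$. We write $\Delta$ for the closed unit disc, and $\frac12D$ for the disc with the same centre as $D$ and half its radius. A \emph{box} is an embedding $B:\Delta\times E\to V$, with $E\subset\C$ a closed disc, whose \emph{plaques} $B(\Delta\times\{w\})$ are $J$-curves.

\begin{lem}\label{box}
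There are finitely many boxes $B_\alpha:\Delta\times E_\alpha\to V$ and closed discs $D_\alpha\subset\mathring\Delta$ such that:
\begin{enumerate}
\item the boundary of each plaque is a contractible loop in $\mathring P$;
\item at points of $B_\alpha(D_\alpha\times E_\alpha)$, the plaques of $B_\alpha$ are transverse to those of every other box;
\item each point of $P$ lies in at least nine of the sets $B_\alpha(\frac12D_\alpha\times\frac12E_\alpha)$.
\end{enumerate}
\end{lem}

\begin{proof}
Every $x\in P$ is the centre of an embedded $J$-disc which, except possibly for $x$, lies in $\mathring P$. Indeed, if $x\in\partial P$ and $P=\{\rho\ge0\}$ near $x$, the Levi form of $\rho$ is positive on $\xi$. Prescribing the $2$-jet of a disc $u$ tangent to $\xi$ (see \cite{IR}), we get $\rho\circ u=c|\zeta|^2+o(|\zeta|^2)$ with $c>0$.

Take a ball $U\ni x$ with $U\cap\mathring P$ contractible, and coordinates $(z,w)$ in which $J(x)=i$ and the disc is $z\mapsto(z,0)$. After a dilation $J$ is close to $i$. The implicit function theorem \cite{NW,IR} then gives a smooth family of $J$-holomorphic graphs $w=g(z,a,b)$ in $U$, over $|z|\le2$, with $g(z,0,0)=0$ and $g$ $C^2$-close to $b+az$. Keep $(a,b)$ so small that the circles $|z|=1$ lie in $\mathring P$. The map sending $(z,a,b)$ to the tangent line of the graph is an open embedding into the bundle of complex lines of $TV$. So each $a$ defines a box, different values of $a$ give transverse plaques, and the direction of the plaque at a given point depends submersively on $a$.

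Choose finitely many such boxes, with repetitions, whose interiors cover $P$ five times, and take their parameters $a$ generic. A coincidence of two directions has codimension $2$. By Sard's theorem, at most two independent coincidences occur at any point, and they involve at most four boxes. Hence each $x\in P$ is interior to a box whose plaque at $x$ is transverse to all the others. This persists on a product neighbourhood $D\times E$ centred at $x$.

Cover $P$ by the interiors of finitely many of the sets $\frac12D\times\frac12E$. For each of them take nine boxes over $\Delta\times E$ in the same family, with parameters $a$ very close to the original one. Choose all these parameters distinct. The new boxes satisfy (1)--(3).
\end{proof}

Fix $\sigma_\alpha:D_\alpha\to[0,1]$, equal to $1$ on $\frac12D_\alpha$ and vanishing exactly on $\partial D_\alpha$, to first order. Tile $\C$ by squares of side $\delta$, using a separate translate of the grid for each $\alpha$. Index by $j=1,\dots,m$ the pairs formed by a box $B_\alpha$ and a square contained in $E_\alpha$. Let $w_j$ be the centre of the square, and $w_j+K_j$ a smooth compact convex domain which nearly fills its interior. Put $D_j=D_\alpha$ and
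$$\Phi_j:D_j\times K_j\to V,\qquad \Phi_j(z,v)=B_\alpha\big(z,\,w_j+\sigma_\alpha(z)v\big).$$
The image $T_j$ is a \emph{lens}. The closed discs $\Phi_j(D_j\times\{v\})$ are its \emph{pages}, and their common boundary $\gamma_j$ is its \emph{binding}. The central page is continued by the annulus
$$A_j=B_\alpha\big((\Delta\setminus\mathring D_j)\times\{w_j\}\big).$$
It meets $T_j$ only along $\gamma_j$, and its other boundary circle is contractible in $\mathring P$.

\begin{lem}\label{lens}
For small $\delta$ and suitable grids and domains $K_j$:
\begin{enumerate}
\item the pages are symplectic, and each $\gamma_j$ misses $A_k$ for $k\ne j$;
\item among the annuli and pages, two with different indices form a positive pair wherever they meet;
\item three with different indices, at least two of them pages, form a tame triple wherever they meet;
\item each point of $P$ is interior to at least five lenses.
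\end{enumerate}
\end{lem}

\begin{proof}
Objects with different indices from the same box are disjoint. As $\delta\to0$ the pages become uniformly $C^1$-close to plaques. By Lemma \ref{box}(2), compactness and openness, they are symplectic, and (3) holds, as does (2) for pairs containing a page. For generic translates of the grids, Sard's theorem makes the annuli pairwise transverse and disjoint from the other bindings. Being $J$-curves, they meet positively.

A smooth map from a $4$-manifold to $\R^5$ has image of measure zero. So, for generic translates, no point of $V$ lies over the grid lines of five different boxes. By Lemma \ref{box}(3), each point of $P$ then lies over an open square, with $\sigma_\alpha=1$, for at least five boxes. Since $P$ is compact, (4) holds once the $K_j$ fill the squares well enough.
\end{proof}

\section{Construction of a branched surface}

\begin{defn}\label{branched}
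A \emph{symplectic branched surface} consists of disjoint circles $\gamma_j\subset V$ and a symplectic immersion of a nonempty compact surface $\Sigma$, which sends $\partial\Sigma$ onto $\Gamma=\bigcup\gamma_j$ and embeds the interior in $V\setminus\Gamma$, with the following properties.
\begin{enumerate}
\item Near each $\gamma_j$ there are coordinates $(\mu,\phi,w)\in\R\times S^1\times\C$ in which $\gamma_j=\{\mu=0,w=0\}$ and $\omega=d\mu\wedge d\phi+\frac i2dw\wedge d\bar w$.
\item In these coordinates $\Sigma$ consists of the \emph{outgoing end} $\{w=0,\ \mu\ge0\}$ and of \emph{incoming ends}, which together project to the half-annulus $\mu\le0$ as an orientation-preserving covering of degree at least $5$.
\item Every component of $\Sigma$ has an incoming end.
\end{enumerate}
\end{defn}

\begin{prop}\label{foam}
If $V$ contains a concave domain, it contains a symplectic branched surface.
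\end{prop}

We close up the annuli $A_j$ by arbitrary discs in $\mathring P$. We then remove the non-symplectic part one lens at a time, at the cost of creating incoming ends. The replacement used below is akin to Poletsky's way of attaching discs \cite{P}.

\subsection*{The initial surface and the cells}
Cap the outer boundary of each $A_j$ by a generic disc in $\mathring P$. This gives an oriented immersed surface $\Sigma_0$. The union $Y$ of the caps is compact and disjoint from $\Gamma$. On the caps, each page parameter $v$ has only folds and cusps, by Whitney's theorem. Hence $\Sigma_0$ meets each page in finitely many points off $\Gamma$. Write $Y_r$ for the open $r$-neighbourhood of $Y$, and fix $r>0$ with $3^{m+1}r<\operatorname{dist}(Y,\Gamma)$.

Subdivide each $K_j$ by a grid of mesh $\eps$. In each square contained in $\mathring K_j$ choose a smooth convex domain $K$ nearly filling its interior. The sets $\Phi_j(D_j\times K)$ are the \emph{cells} of $T_j$. Let $S_j$ be their union, and $H_j$ the union of the pages over the curves $\partial K$.

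By Lemma \ref{lens}(4) and the grid argument just used, for small $\eps$ we may assume that the interiors $\mathring S_j$ cover $P$. By Sard's theorem we may assume that the $H_j$ are in general position off $\Gamma$. For small $\eps$ we also have:
\begin{itemize}
\item[$(*)$] No path of diameter at least $r$ in $Y_{3^{m+1}r}$ lies both in a cell of some $T_j$ and in the $\eps$-neighbourhood of $\Sigma_0$, or of a single cell of another lens.
\end{itemize}
Otherwise a Hausdorff limit would be a nontrivial continuum, off $\Gamma$, in the intersection of a page with $\Sigma_0$ or with a page of another lens. These intersections are finite.

\subsection*{The induction}
For $j=1,\dots,m+1$ we construct a compact oriented immersed surface $\Sigma$ and an open set $X\subset V$ as follows.
\begin{itemize}
\item[(a)] Near its boundary, $\Sigma$ consists of a collar of $\gamma_k$ in $A_k$ for every $k$, and of incoming ends at $\gamma_k$, of total degree at least $5$, for $k<j$. The ends at $\gamma_k$ meet only along $\gamma_k$.
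\item[(b)] At every point outside $X$, the branches of $\Sigma$ are symplectic and oriented by $\omega$. Two branches, or a branch and a page of $H_k$ with $k\ge j$, form a positive pair. A branch and pages of $H_k$ and $H_l$, with $l>k\ge j$, form a tame triple. Here we disregard the contact, along $\gamma_k$, of the ends at $\gamma_k$ with each other and with the pages of $T_k$.
\item[(c)] $\overline X\subset\bigcup_{k\ge j}\mathring S_k$, and each component of $\Sigma$ meets $X$ or has an incoming end.
\item[(d)] For some $r'<3^jr$ and $\eps'<\eps$ we have $\overline X\subset Y_{r'}$, and each path in $\Sigma$ avoiding $Y_{r'}$ lies in the $\eps'$-neighbourhood of $\Sigma_0$, or of a single cell of some $T_k$ with $k<j$.
\end{itemize}
These properties survive $C^1$-small perturbations of $\Sigma$ away from $\Gamma$. For $j=1$ they hold with $\Sigma=\Sigma_0$ and $X$ a small neighbourhood of $Y$. Assume them for some $j\le m$.

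\emph{Step 1: the part to be removed.} Perturb $\Sigma$ so that in $Y_{3^{j+1}r}$ it is in general position with respect to itself, the $H_k$ and their intersections. Let $Z$ be the union of those components of the preimage of $S_j$ in $\Sigma$ which meet $\overline X$. Then $Z$ lies in $Y_{2\cdot3^jr}$. Indeed, a path in $Z$ along which the distance to $Y$ goes from $3^jr$ to $2\cdot3^jr$ would contradict (d) and $(*)$.

So $Z$ is a compact subsurface of the interior of $\Sigma$, and $L=\partial Z$ is an embedded link in $H_j\setminus\Gamma$. This link misses the other branches of $\Sigma$ and the sets $H_k\cap H_l$ for $l>k>j$. It is transverse to each $H_k$ with $k>j$.

Let $X'$ be a small open neighbourhood of $\overline X\setminus\mathring S_j$, with closure in $Y_{r'}\cap\bigcup_{k>j}\mathring S_k$. The surface $\Sigma\setminus\mathring Z$ satisfies (b) outside $X'$, since it does not meet $\overline X\cap\mathring S_j$.

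\emph{Step 2: coordinates.} We work in the coordinates $(z,v)$ of $\Phi_j$, in which $H_j$ is a union of solid tori $D_j\times\partial K$. Let $(t_0,\theta)$ be positively oriented collar coordinates for the curves $\partial K$, with $t_0>0$ outside $K$ and $\theta\in\R/2\pi\Z$. Put
$$\pi=at_0+i(\theta+bt_0),\qquad t=\operatorname{Re}\pi,$$
where $a>0$ and $b$ are functions on $H_j$, equal to $1$ and $0$ near $\partial D_j$. Along $H_j$ the kernel of $d\pi$ is tangent to the pages. By the choice of $a,b$, the form $d\pi$ can induce any positively oriented complex structure on their normal plane.

Call \emph{special} the finitely many points of $L\setminus X'$ lying on some $H_k$ with $k>j$. At a special point $p$, property (b) gives a tame structure $J_p$ for which $\Sigma$ and the two pages are complex. Take $a,b$ constant near $p$, with $d\pi$ $J_p$-linear at $p$. Compose the page parameter of $T_k$ with a real affine map to get a function $\pi'$ with $\pi'(p)=0$ and $d\pi'$ $J_p$-linear at $p$. Then $(\pi,\pi')$ are local coordinates, and $\Sigma$ is tangent at $p$ to the zero set of
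$$f=\pi'-\kappa(\pi-\pi(p))$$
for some $\kappa\ne0$. After a $C^1$-small perturbation, $\Sigma=\{f=0\}$ near $p$.

By Lemma \ref{pair}, the complex structures so defined near the special points extend along a neighbourhood of $L\setminus X'$ in $L$ to tame structures for which $\Sigma$ and the pages of $H_j$ are complex. Choose $a,b$, and extend $f$ to an oriented defining function of $\Sigma$ near $L$, so that $d\pi$ and $df$ are complex linear for these structures. Then, near $L\setminus X'$, the coordinates $(f,\pi)$ define a tame complex structure.

A solid torus has no second cohomology, so the oriented link $L$ is the regular zero set of a complex function on $H_j$. After multiplication by a power of $e^{i\theta}$ and a homotopy, this function is a power of $e^{i\phi}$ near each boundary torus, $\phi$ being the angle of $D_j$. Multiply $f$ by a phase, locally constant near the special points, so that both functions induce the same framing of $L$. For small $\tau>0$, the function $f$ then extends to $\{|t|\le2\tau\}$. Its zero set is a collar $\Lambda$ of $L$ in $\Sigma$, and it is a power of $e^{i\phi}$ near $\partial D_j$.

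\emph{Step 3: the replacement.} Let $\chi(t)$ be a cut-off function equal to $1$ for $t\le\tau$ and to $0$ near $2\tau$. For a large integer $N$ and a generic $\lambda\in\C$ close to $1$, replace $Z\cup\Lambda$ by
\begin{equation}\label{cut}
\{f=\lambda\,\chi(t)\,e^{-N\pi}\},
\end{equation}
and discard any closed component. Call the result $\Sigma'$. The set \eqref{cut} has no point with $t\le-\tau$. It is a smooth oriented surface by Sard's theorem, and for $t\le\tau$ its tangent plane is
\begin{equation}\label{tangent}
\ker(df+Nf\,d\pi).
\end{equation}
Near $\partial D_j$ it is given by $t=\text{const}$ and $N\theta+n\phi=\text{const}$, for some $n\in\Z$. So it has incoming ends at $\gamma_j$, tangent there to pages, of degree $N$ for each cell. This gives (a).

To check (b) outside $X'$, fix a thin neighbourhood $W$ of $L$. Outside $W$ there is $c>0$ such that, for large $N$, each point of \eqref{cut} has $t\ge c$ or $|f|\ge c$. In the first case the surface is $C^1$-close to $\Lambda$. In the second, $t=O(1/N)$ and the plane \eqref{tangent} is within $O(1/N)$ of a page, up to and including the binding. In both cases (b) follows by openness from the induction hypothesis and Lemma \ref{lens}.

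In $W\setminus X'$ the plane \eqref{tangent} is a complex line for the tame structure $(f,\pi)$, hence symplectic. This region meets no other branch and no $H_k\cap H_l$, and it meets $H_k$ only near the special points. There, after absorbing the phase in $\lambda$, the surface is the holomorphic curve
$$\pi'=\kappa(\pi-\pi(p))+\lambda e^{-N\pi}.$$
It meets the pages $\pi'=\text{const}$ transversally and positively, except at the isolated points where $N\lambda e^{-N\pi}=\kappa$. As $\arg\lambda$ varies, these points move parallel to $L$, which is transverse to $H_k$. For generic $\lambda$ none of them is on $H_k$. This proves (b).

For (c), let $L_i$ be a component of $L$. Choose a page transverse to $L$ which meets $L_i$ at a point $q$, and an arc in this page from $q$ to the binding which meets $L$ only at $q$. Near $q$, the pair $(f,\pi)$ is a coordinate system, so \eqref{cut} is a graph over $\pi$ and connects the collar of $L_i$ to a sheet close to this page. Away from $q$ we have $\pi=\frac1N\log(\lambda/f)$, and this sheet can be followed along the arc up to the binding. So every modified component has an incoming end. An unmodified component which met $X$ did so outside $S_j$, and therefore meets $X'$.

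Finally, outside $Y_{(5/2)3^jr}$ the abstract surface $\Sigma'$ is the disjoint union of $\Sigma$ and of sheets lying very near single cells of $T_j$. This gives (d) and completes the induction.

\subsection*{End of the proof of Proposition \ref{foam}}
For $j=m+1$ the set $X$ is empty. Perturb $\Sigma$ so that its interior misses $\Gamma$ and has only double points. These are positive. By Lemma \ref{pair}, each can be put by a $C^1$-small perturbation in the form $zw=0$ in tame coordinates, and then smoothed symplectically. The coordinates of Definition \ref{branched} come from the symplectic neighbourhood theorem, applied to an annulus around $\gamma_j$ in the central plaque. The incoming ends project as required because, for small $\delta$, the pages are $C^1$-close to that plaque. \qed

\section{From a branched surface to a foliated hypersurface}

\begin{prop}\label{thicken}
Every neighbourhood of a symplectic branched surface contains a closed embedded hypersurface with an admissible foliation.
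\end{prop}

The hypersurface will consist of thin tubes around the sheets, connected by junctions similar to the one in Hirsch's foliation \cite{Hi}. To foliate the tubes we need the inequality of fact (A). We obtain it by modifying the surface near each $\gamma_j$.

\subsection*{Elementary pieces}
We build models in $I\times S^1\times\C$, with $I$ an interval, and put $\zeta=e^{\mu+i\phi}$. Pieces may be moved by fibre-preserving diffeomorphisms which preserve the orientations of base and fibre. A surface covering $I\times S^1$ cuts each level $\mu=\text{const}$ in a closed braid. As $\mu$ increases we may isotope this braid. We may also insert a positive generator $\sigma_i$, by means of a branch point $w^2=\zeta-\zeta_0$; these are the positively braided surfaces of Rudolph \cite{R}.

Suppose two strands are isotopic to $w=\pm e^{iq\phi}$ inside a solid torus which avoids the other strands. We may then join them into one by a \emph{junction of twist $q$}. This is the image under $w\mapsto e^{iq\phi}w$ of the hypersurface
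$$|w^2-1|=|\zeta|^2,\qquad -1\le\mu\le1,$$
foliated by the curves $w^2-1=e^{i\theta}\zeta^2$. At the bottom it consists of two tubes around the two strands, and at the top of one tube around the new strand. In a suitable fibre coordinate $u$ centred on the strand, the leaves of each tube are
\begin{equation}\label{tube}
u=R(\mu)\,e^{i(\vartheta+\nu\phi)},\qquad \vartheta=\text{const}.
\end{equation}
Here $\nu=q+2$ and $\vartheta=\theta$ at the bottom, while $\nu=q+1$ and $2\vartheta=\theta$ at the top. Using \eqref{tube}, we prolong each tube until $R$ equals a small constant $\eta$. The strand ends there, with the framing $e^{i\nu\phi}$.

\subsection*{The model at a circle}
Start from the closed braid on $n\ge5$ strands formed by the incoming ends at $\gamma_j$. Fix a large integer $d$ and proceed as follows.
\begin{enumerate}
\item Insert positive generators until the braid is a power of the full twist and all strands lie on one connected sheet, the \emph{main sheet}. This is possible because negative generators can be cancelled and every positive braid divides a power of the full twist. Twist the coordinate $w$ so that the strands become constant.
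\item In a disc containing only the first four strands, continue them by
$$(w^2-\zeta^{2d}-1)(w^2-\zeta^{2d}-2)=0,$$
from $|\zeta|$ small to $|\zeta|$ large. This curve has $4d$ branch points. It ends with the strands $w\approx\pm(\zeta^d+\frac c2\zeta^{-d})$, $c=1,2$, which form two pairs of twist $-d$.
\item Join each pair. The two new strands form a pair of twist $d$.
\item Insert $\sigma_2\sigma_1^2\sigma_2$. The fifth strand now goes once around this pair, and both strands of the pair are attached to the main sheet. Join the pair, with twist $d$.
\item As long as two or more strands remain, insert $\sigma_1^2$ and join the first two. Finally move the last strand to $w=0$.
\end{enumerate}
The last strand continues as the outgoing end. All other strands lie on the main sheet. Only (2)--(4) depend on $d$.

\subsection*{Inserting the model}
Consider the oriented tangent planes to the strands and to the leaves of the junctions, for all $\eta$ in a small interval $[0,\eta_0]$. They form a compact set. On each of them $d\mu\wedge d\phi\ge0$, with equality only on the positively oriented fibre. So, after reparametrizing $I$ as $[-a,0]$, the scaling $w\mapsto sw$ makes all of them symplectic for small $s>0$, uniformly in $\eta$.

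On $[-2a,-a]$ the incoming ends are local graphs $w=g(\mu,\phi)$, where $g$ and $\partial_\phi g$ are $O(a)$ and $\partial_\mu g=O(1)$. Multiply $g$ by a function $\beta(\mu)$ decreasing from $1$ to $s$, with $|\beta'|\le2/a$. The Jacobian of $\beta g$ is $O(a)$, so these graphs remain symplectic if $a$ was chosen small. They now match the scaled model.

Doing this at every $\gamma_j$, we obtain junctions with symplectic leaves and a compact embedded symplectic surface. Its boundary circles are framed, and there are three of them at each junction.

\subsection*{Foliating the tubes}
Let $F$ be a component of this surface. By Definition \ref{branched}(3), it contains $k\ge1$ main sheets. The number $k$ and the number of boundary circles of $F$ do not depend on $d$. If $g$ is the genus of $F$, counting branch points gives
$$2g-2=4kd+O(1)\qquad(d\to\infty).$$
Let $e$ be the normal Euler number of $F$ relative to the framings. In a model, $\partial/\partial w$ gives a normal field with one positive zero at each branch point. A framing $e^{i\nu\phi}$ adds $\nu$ at the upper end of a strand and $-\nu$ at its lower end. So a junction of twist $q$ whose three strands lie in $F$ contributes $2(q+2)-(q+1)=q+3$. This applies to the three junctions of (3) and (4). Hence
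$$e=k(4d-d-d+d)+O(1)=3kd+O(1).$$
For large $d$ we have $|e|\le2g-2$ for every $F$.

Apply fact (A) to the closed surface obtained by capping $F$ with discs, and then remove the discs. The normal circle bundle of $F$ acquires a transversely projective foliation, transverse to the fibres. Near the boundary it is given by $\vartheta=\text{const}$, where $\vartheta$ is the angular coordinate of the projective line.

Choose a tubular neighbourhood of $F$ which extends the coordinates $u$. For small $\eta$, the tubes of radius $\eta$ are embedded, and their leaves are $C^1$-close to $F$, hence symplectic. By \eqref{tube}, the tubes and the junctions fit together into a closed embedded foliated hypersurface. The changes of transverse coordinate are projective, or of the form $\theta=\vartheta$ or $\theta=2\vartheta$. So the foliation is admissible. \qed

\section{Proof of Theorems \ref{main} and \ref{exist}}

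\begin{proof}[Proof of Theorem \ref{exist}]
Pushing $\partial P$ slightly inwards gives a concave domain in $\mathring P$. Apply Propositions \ref{foam} and \ref{thicken} in the manifold $\mathring P$, and then Lemma \ref{analytic} in $V$.
\end{proof}

The next lemma is essentially contained in \cite{M}. We include a short proof.

\begin{lem}\label{type}
Let $M$ be a compact connected analytic hypersurface in an analytic almost complex $4$-manifold. If $M$ is not of finite type, then it is Levi-flat or contains a closed embedded $J$-curve with trivial normal bundle.
\end{lem}

\begin{proof}
Let $E\subset M$ be the analytic set of points where all iterated brackets of sections of $T^JM=TM\cap JTM$ lie in $T^JM$.

Suppose $E=\emptyset$. By compactness, brackets of length at most some $k$ span $TM$ everywhere. Let $u$ be a regular disc centred at $p$ with $\rho\circ u=O(|\zeta|^l)$, $l\ge2$. Its projection to $M$ is a surface $\{s=0\}$ such that $Xs\in(s)+\mathfrak m_p^{l-1}$ for every section $X$ of $T^JM$, where $\mathfrak m_p$ is the maximal ideal at $p$. Thus brackets of length at most $l-1$ annihilate $s$ at $p$, and so $l\le k$. Hence $M$ is of finite type.

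If $E=M$, then $M$ is Levi-flat. Suppose $\emptyset\ne E\ne M$. By Nagano's theorem \cite{Na}, $E$ is a union of integral surfaces of $T^JM$. It is therefore locally the product of a disc with an analytic subset of a transverse arc. This subset is discrete, since $E$ has no interior. So $E$ is a closed embedded $J$-curve. Its normal bundle contains the real line bundle $TM/TE$, so it has Euler number zero on each component.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$(1)\Rightarrow(2)$ is clear.

$(2)\Rightarrow(3)$. A concave domain is excluded by Theorem \ref{exist}. A symplectic surface $C$ with trivial normal bundle gives a thin tube $C\times S^1$ whose product foliation is admissible. By Lemma \ref{analytic}, this excludes spheres of square $0$.

$(3)\Rightarrow(1)$. Suppose (1) fails. Lemma \ref{type} and the tube just described give a closed connected hypersurface $M$ smoothly foliated by symplectic surfaces. If $M$ is one-sided, replace it by the boundary of a thin tubular neighbourhood, with the lifted foliation. If the foliation is the product foliation of $S^2\times S^1$, a leaf is a symplectic sphere of square $0$. Otherwise, consider a thin collar $M\times[-\eps,\eps]$. By fact (B), each of its boundary components carries a contact structure which is negative for the boundary orientation and close to the foliation. The form $\omega$ is nondegenerate on it, so the collar is a concave domain.
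\end{proof}

\section{Proof of Theorem \ref{high} and Corollary \ref{exotic}}

\begin{proof}[Proof of Theorem \ref{high}]
A round sphere centred at $0$ in $\C^n$ contains
$$N=\{z_1^4+z_2^4+z_3^4=0,\ z_4=\dots=z_n=0,\ |z|=R\}.$$
This is a circle bundle of Euler number $-4$ over a curve of genus $3$, and its fibres are tangent to the kernel of $\omega|_N$. By fact (A), $N$ has a transversely projective foliation transverse to the fibres. This foliation is admissible. Since $N$ is already analytic, Lemma \ref{analytic} applies without moving it.
\end{proof}

\begin{proof}[Proof of Corollary \ref{exotic}]
Near a circle $\gamma\subset\R^4$ take oriented tubular coordinates $(\mu,\phi,w)$ and the product symplectic form. Consider the outgoing end $\{w=0,\ \mu\ge0\}$ and the incoming end $\{w^5=|\mu|^5e^{i\phi},\ \mu\le0\}$. The complement of the tube has no first homology, so we can connect their free boundaries by a connected oriented embedded surface. We obtain a $2$-complex $\mathcal B$ with $H^2(\mathcal B;\Z)=\Z/4$. The form extends to a symplectic form near $\mathcal B$ which is positive on this surface. It is exact there, since $H^2(\mathcal B;\R)=0$.

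The homotopy class of this form among nondegenerate forms is that of a map $\mathcal B\to S^2$, that is, an element of $H^2(\mathcal B;\Z)$. On the surface this map is a component of the Gauss map. Adding a trivial handle changes its degree by one, so we may arrange that the class vanishes. The form then extends to a nondegenerate form on $\R^4$.

The complement of $\mathcal B$ is connected and unbounded. Gromov's relative $h$-principle for open manifolds \cite[\S7.2, \S10.2]{EM} therefore gives a symplectic form on $\R^4$ equal to ours near $\mathcal B$. Proposition \ref{thicken} provides a hypersurface with an admissible foliation. It stays admissible when we replace a primitive of the form by an analytic approximation in the strong $C^1$ topology. Lemma \ref{analytic} concludes.
\end{proof}

\end{document}
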